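\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\vol}{vol}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bld}[1]{\textit{\textbf{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Two Noncontractible Reeb Orbits on Three-Dimensional Lens Spaces of Even Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

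\begin{abstract}
We prove that every contact form for the standard contact structure on a three-dimensional lens space of even order has at least two simple noncontractible periodic Reeb orbits. The bound is sharp and needs neither convexity nor nondegeneracy. In particular, every centrally symmetric star-shaped hypersurface in $\R^4$ carries two symmetric closed characteristics. Morse theory on twisted loops determines the local type of a solitary noncontractible orbit. We then remove such an orbit by surgery and obtain a contradiction with embedded contact homology.
\end{abstract}

\section{Introduction}

This paper concerns the number of noncontractible periodic Reeb orbits on the quotient of a star-shaped hypersurface by a rotation. For rotations of even order, B\"ahni \cite{Bah} found one such orbit by means of twisted Rabinowitz--Floer homology. We show that in dimension three, the case that occurs in the planar restricted three-body problem, there is always a second one. Throughout, hypersurfaces and contact forms are smooth, star-shaped hypersurfaces are transverse to the radial vector field, and orbits that differ by a time shift are identified.

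\begin{theorem}[Two Noncontractible Orbits]\label{thm:main}
Let $m\geq 2$ be even, let $k_1,k_2\in\Z$ be coprime to $m$, and put
\[
\varphi(z^1,z^2):=\bigl(e^{2\pi i k_1/m}z^1,e^{2\pi i k_2/m}z^2\bigr).
\]
If $\Sigma\subseteq\C^2$ is a compact, connected, star-shaped and $\varphi$-invariant hypersurface, then $\Sigma/\Z_m$ has at least two simple periodic Reeb orbits whose classes in $\pi_1(\Sigma/\Z_m)\cong\Z_m$ are odd. If $m$ is a power of two, they lift to two $\varphi$-invariant simple periodic orbits on $\Sigma$.
\end{theorem}

An irrational ellipsoid has only two simple periodic orbits, so the bound is optimal. The theorem is the combination of two independent results, for which we need some terminology.

A \bld{rational homology sphere} is a closed, connected, oriented three-manifold $Y$ with $H_1(Y;\Q)=0$. Given a surjection $w\colon H_1(Y;\Z)\to\Z_2$, we call a loop \bld{odd} or \bld{even} according to the value of $w$ on it. For $\Sigma/\Z_m$ we take reduction modulo two. A simple periodic orbit has a local return map $f$ and a rotation number $\theta\in\R/\Z$. The eigenvalues of $df(0)$ are positive if $\theta=0$, negative if $\theta=\frac12$, and equal to $e^{\pm2\pi i\theta}$ otherwise. The \bld{order} of the orbit is the order of $\theta$ in $\R/\Z$.

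\begin{definition}[Removable Orbit]
A simple periodic Reeb orbit of finite order $N$ is \bld{removable} if
\begin{enumerate}[label=\textup{(\roman*)}]
\item $N$ is even, or
\item $N\geq3$ is odd and $0$ is an isolated fixed point of $f^N$ of index $1-N$.
\end{enumerate}
\end{definition}

\begin{theorem}[Type of a Solitary Orbit]\label{thm:type}
Let $\Sigma$ be as in Theorem \ref{thm:main}. If $x$ is the only odd simple periodic Reeb orbit on $\Sigma/\Z_m$, then $x$ is removable.
\end{theorem}

\begin{theorem}[Removable Orbits Are Not Solitary]\label{thm:surgery}
Let $\alpha$ be any contact form on a rational homology sphere $Y$, and let $w\colon H_1(Y;\Z)\to\Z_2$ be surjective. If $\alpha$ has an odd simple periodic orbit which is removable, then it has a second odd simple periodic orbit.
\end{theorem}

Theorem \ref{thm:type} is proved in Section \ref{sec:twisted}. The two cases of Theorem \ref{thm:surgery} are treated in Sections \ref{sec:even} and \ref{sec:saddle}. In both we cut the orbit out and close up the complement in a new way, by gluing two copies in case (i) and by a Dehn filling in case (ii). This produces a new rational homology sphere with a bounded family of contact forms whose odd orbits all become arbitrarily long. Embedded contact homology rules that out. The following applications are derived in Section \ref{sec:main}.

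\begin{corollary}\label{cor:applications}
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every mass ratio and every energy below the first critical value, each bounded component of the Moser-regularised planar circular restricted three-body problem has at least two simple noncontractible periodic orbits.
\item Every Finsler metric on $\mathbb{S}^2$ has at least two oriented prime closed geodesics that are regularly homotopic to an embedded circle.
\item Every Finsler metric on $\R\mathrm{P}^2$ has at least two oriented prime closed geodesics that are noncontractible.
\end{enumerate}
\end{corollary}

We now compare Theorem \ref{thm:main} with earlier work. In all dimensions, one invariant orbit exists by Girardi \cite{Gir} for $m=2$, by B\"ahni \cite{Bah} for even $m$, and by Abreu, Liu and Macarini \cite[Theorem 1.1]{ALM} for every $m$; see also \cite{GKPS}. Abreu, Liu and Macarini ask whether an invariant star-shaped hypersurface in $\C^n$ always carries $n$ invariant simple orbits. Two such orbits are known under dynamical convexity, by \cite{LZ} for $m=2$ and by \cite[Theorem 1.2]{ALM} in general. Theorem \ref{thm:main} answers their question when $n=2$ and $m$ is a power of two. To our knowledge, a second noncontractible orbit was not previously known for all contact forms on any lens space. The question stays open here for odd $m$ and in higher dimensions; see Remark \ref{rem:scope}.

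If the homotopy class is ignored, two orbits exist on every closed contact three-manifold by Cristofaro-Gardiner and Hutchings \cite{CGH}; see also \cite{GHHM} for the standard sphere and \cite{BL} for Finsler two-spheres. On a lens space there are either two or infinitely many \cite{CGHHL}. These results do not control the classes of the orbits when there are infinitely many. In our setting the even orbits may be infinite in number and arbitrarily degenerate. Part (c) of the corollary is due to Taimanov \cite{Tai} for bumpy metrics.

Several ideas are borrowed. Combining index gaps with the Smith inequality is due to \c{C}ineli, Ginzburg and G\"urel \cite{CGG}. Producing orbits from a change of volume follows \cite{CGH} and Irie \cite{Iri}, and Lemma \ref{lem:linking} is close in spirit to the relation between action and linking in \cite{BHS}. Blowing up a periodic orbit goes back to Fried \cite{Fri}, and our gluing is a version of the contact fibre sum \cite{Gei}. The comparison of a map with the flow of its generating function appears in \cite{Gin}.

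\section{The Twisted Action Functional}\label{sec:twisted}

In place of twisted Floer homology we use a finite-dimensional reduction, to which classical Smith theory applies. Let $\lambda:=\frac12\sum_j(x^jdy^j-y^jdx^j)$, and let $H\colon\C^2\to\R$ be positively homogeneous of degree two with $H^{-1}(1)=\Sigma$. Then $\nabla H$ is Lipschitz, and $i\nabla H$ restricts to the Reeb vector field of $\lambda|_\Sigma$.

\begin{definition}[Twisted Orbit]
A \bld{twisted orbit} of period $\tau>0$ is a periodic Reeb orbit on $\Sigma/\Z_m$, simple or not, whose lifts to $\Sigma$ satisfy $\gamma(t+\tau)=\varphi(\gamma(t))$.
\end{definition}

Radial projection identifies the contact structure $\xi$ of $\Sigma$ with that of the unit sphere. The latter has the complex frame $e(z):=(-\bar z^2,\bar z^1)$, and
\[
\varphi(e(z))=e^{2\pi i\kappa/m}e(\varphi(z)),\qquad \kappa:=k_1+k_2 .
\]
Note that $\kappa$ is even. Along a twisted orbit, $E(t):=e^{2\pi i\kappa t/(m\tau)}e(\gamma(t))$ descends to a trivialisation of $\xi$ on the quotient. We denote the rotation number in this trivialisation by $\rot(\gamma)\in\R$. If $\rot(\gamma)\notin\Z$, then $\gamma$ is nondegenerate. The Conley--Zehnder index of a nondegenerate twisted orbit is
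\begin{equation}\label{eq:cz}
\mu(\gamma)=\lfloor\rot(\gamma)\rfloor+\lceil\rot(\gamma)\rceil,
\end{equation}
and the fixed point index of its return map is $(-1)^{\mu(\gamma)+1}$.

\begin{definition}[Twisted Action Functional]
For $\tau\geq0$ and a map $z\colon\R\to\C^2$ of class $H^{1/2}_{\mathrm{loc}}$ with $z(t+1)=\varphi(z(t))$, put
\[
\mathscr{A}_\tau(z):=\int_0^1z^*\lambda-\tau\int_0^1H(z(t))\,dt .
\]
\end{definition}

The circle $G:=\R/m\Z$ acts by time shifts and preserves $\mathscr{A}_\tau$. The component $z^j$ is a sum of Fourier modes $z^j_ne^{2\pi int}$ with $n\in k_j/m+\Z$, and the first integral equals $\pi\sum n|z^j_n|^2$. No frequency vanishes, so $G$ fixes only $z=0$.

Fix $L>0$, and choose $R\geq1$ such that $2\pi R$ exceeds $L$ times the Lipschitz constant of $\nabla H$. Let $V$ be spanned by the modes with $|n|\leq R$, and $W^\pm$ by those with $\pm n>R$. For $\tau\leq L$, the functional is strongly convex along $W^+$ and strongly concave along $W^-$. The saddle point reduction \cite{AZ} gives
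\[
a_\tau\colon V\to\R,\qquad a_\tau(v):=\min_{w^+\in W^+}\max_{w^-\in W^-}\mathscr{A}_\tau(v+w^++w^-).
\]
This function is $G$-invariant, is homogeneous of degree two, and has a Lipschitz gradient. Its critical points correspond to those of $\mathscr{A}_\tau$, and $\partial_\tau a_\tau(v)<0$ for $v\neq0$. Put
\[
X_\tau=X^R_\tau:=\{v\in V:\ |v|=1,\ a_\tau(v)\leq0\}.
\]
Let $d$ be the real dimension of the span of the negative modes in $V$. It is even, and $X_0$ retracts equivariantly onto a linear sphere $\mathbb{S}^{d-1}$. We call $\tau$ \bld{regular} if it is not the period of a twisted orbit.

\begin{proposition}[Twisted Sublevel Sets]\label{prop:sublevel}
There are constants $C\geq1$ and $c\in\Z$, independent of $L$ and $R$ and valid for all invariant hypersurfaces close to $\Sigma$, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $X_\tau$ contains an invariant linear sphere of dimension at least $d+\tau/C-C$. If $C(\tau+1)\leq L$, then $X_\tau$ is contractible in $X_{C(\tau+1)}$.
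\item Suppose that all twisted orbits of period at most $L$ are nondegenerate. As $\tau<L$ increases, the equivariant homotopy type of $X_\tau$ changes only at periods of twisted orbits. Each such orbit $\gamma$ attaches a disc bundle of rank $d+c+\mu(\gamma)$ over one $G$-orbit, whose isotropy group has odd order.
\item If $\ell\equiv1\pmod m$ and $R\geq\ell$, then the fixed point set of $\Z_\ell\subseteq G$ in $X^R_{\ell\tau}$ is homeomorphic to $X^{R/\ell}_\tau$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $b_1,b_2>0$ with $\pi b_1|z|^2\leq H\leq\pi b_2|z|^2$. Let $Z_u$ be the set of unit vectors in $V$ with $\sum(n-u)|v^j_n|^2\leq0$. It retracts onto the unit sphere of the modes with $n\leq u$. The reduction is monotone in $H$, so $Z_{b_1\tau}\subseteq X_\tau\subseteq Z_{b_2\tau}$. If $b_1\tau'\geq b_2\tau+1$, then $Z_{b_2\tau}\subseteq Z_{b_1\tau'}$ are homotopy spheres of different dimensions. This proves (a).

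For (b), the equation $a_\tau(v)=0$ defines a function $\tau(v)$ on the set of unit vectors with $a_0(v)>0>a_L(v)$. By homogeneity, its critical points are those with $da_{\tau(v)}(v)=0$. They form one $G$-orbit for each twisted orbit $\gamma$. The order of the isotropy group is the covering multiplicity of $\gamma$, which is odd because $\gamma$ is odd.

Near these circles the corresponding loops avoid the origin, so the function is smooth. Its Hessian is a positive multiple of that of $a_\tau$. Hence it is Morse--Bott, and its index minus $d$ is, up to a constant, the Maslov index of the linearised flow in $\C^2$; see \cite{CZ,Vit}. In the frame formed by the radial field, the Reeb field and $E$, the linearised flow is the direct sum of the identity and the path defining $\mu(\gamma)$. This frame is defined along all twisted loops in $\Sigma$. These form a connected space because $\Sigma$ is simply connected. Therefore the change of frame contributes a constant to the index.

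For (c), a twisted loop $z$ is fixed by $\Z_\ell$ exactly when $z(t+1/\ell)=\varphi(z(t))$. In that case $\hat z(t):=z(t/\ell)$ is a twisted loop and $\mathscr{A}_{\ell\tau}(z)=\ell\mathscr{A}_\tau(\hat z)$. The saddle point in the definition of $a_{\ell\tau}(v)$ is unique, so it is fixed whenever $v$ is.
\end{proof}

\begin{lemma}[Index Gaps]\label{lem:gap}
Suppose that all twisted orbits of period at most $L$ are nondegenerate.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $\tau$ be regular with $C(\tau+1)<L$, and let $M$ be an integer with $c+2M\geq0$. Suppose that $\mu\leq2M-1$ for the twisted orbits of period less than $\tau$, and $\mu\geq2M+1$ for those of period in $(\tau,L]$. Then $c$ is odd, and over every field $X_\tau$ has the homology of a sphere of dimension $d+c+2M$.
\item Let $\tau_1\leq\tau_2<L$ be regular, and suppose that $X_{\tau_1}$ and $X_{\tau_2}$ have the rational homology of spheres of dimensions $n_1$ and $n_2$. Then
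\[
\sum_\gamma(-1)^{\mu(\gamma)+c}=\frac{n_2-n_1}{2}\geq0,
\]
where $\gamma$ runs over the twisted orbits with period in $(\tau_1,\tau_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition \ref{prop:sublevel}(b), $X_\tau$ has Euler characteristic zero for every regular $\tau$.

In (a), $X_\tau$ has no homology above degree $d+c+2M$. All later cells have larger dimension, so the reduced homology below this degree injects into that of $X_{C(\tau+1)}$. It therefore vanishes by Proposition \ref{prop:sublevel}(a). The Euler characteristic shows that the remaining group has rank one and odd degree.

In (b), both $n_j$ are odd. The Gysin sequence gives $H^*(X_{\tau_j}/G;\Q)=\Q[u]/u^{(n_j+1)/2}$, where $u$ is the Euler class. Naturality of $u$ implies $n_1\leq n_2$. Since the isotropy groups have odd order, they preserve the orientations of the attached discs. So each $\gamma$ changes the Euler characteristic of the quotient by $(-1)^{\mu(\gamma)+c}$.
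\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:type}]
By \cite[Theorem 1.1]{ALM}, some simple orbit generates $\pi_1(\Sigma/\Z_m)$, and it has to be $x$. Replacing $\varphi$ by another generator, we may assume that $x$ is a twisted orbit. Let $T$ be its period and $\theta:=\rot(x)$. The twisted orbits are the iterates $x_i:=x^{1+mi}$ with $i\geq0$, and
\begin{equation}\label{eq:rho}
\rot(x_i)=(1+mi)\Bigl(\theta+\frac\kappa m\Bigr)-\frac\kappa m=\theta+i\rho,\qquad \rho:=m\theta+\kappa .
\end{equation}
Call $i$ \bld{resonant} if $\theta+i\rho\in\Z$. This happens exactly when $x$ has finite order $N$ and $N$ divides $1+mi$. In that case $N$ is coprime to $m$, hence odd, and the resonant $i$ form one residue class modulo $N$. The origin is then an isolated fixed point of $f^N$, since a nearby fixed point would give another odd orbit. Define $r$ by $\ind(f^N,0)=1-rN$. An isolated fixed point of an area-preserving map has index at most one \cite{Sim}, so $r\geq0$.

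\emph{Step 1: Perturbation.} Each argument below involves finitely many regular times. Once these and a regular $L$ are chosen, we replace $\Sigma$ by a $C^\infty$-close invariant hypersurface with nondegenerate orbits. Every twisted orbit of period at most $L$ is then close to some $x_i$. For nonresonant $i$ there is exactly one such orbit, and it has $\mu=2\lfloor\theta+i\rho\rfloor+1$.

For resonant $i$, the orbits near $x_i$ satisfy $|\mu-2(\theta+i\rho)|\leq1$ by \eqref{eq:cz}. We claim that their fixed point indices add up to $1-r$. Let $\tilde f$ be the perturbed return map. Since $df^N(0)$ is unipotent, all fixed points of $\tilde f^{1+mi}$ near $0$ are fixed by $\tilde f^N$. Their indices for the two maps agree, as $(1+mi)/N$ is odd. This proves the claim for $N=1$. For $N>1$, one of these points is the elliptic continuation of $0$ and has index one. The others form $\tilde f$-orbits of length $N$, so the sum is $1+(\ind(f^N,0)-1)/N=1-r$.

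\emph{Step 2: We have $\rho>0$.} Otherwise the indices $\mu$ are bounded above independently of $L$. Then $X_\tau/G$ has no rational cohomology above degree $d+\mathrm{const}$. On the other hand, the Euler class has nonzero powers up to degree $d+\tau/C-C-1$, by restriction to the sphere in Proposition \ref{prop:sublevel}(a). This is a contradiction for large $\tau$.

Now let $M$ be a large integer which is not of the form $\theta+i\rho$. Let $I_M$ be the open interval between the period of the last $x_i$ with $\theta+i\rho<M$ and the period of the next one. For $\tau\in I_M$ and large $L$, Lemma \ref{lem:gap}(a) applies. In particular $c$ is odd, so the sum in Lemma \ref{lem:gap}(b) is a sum of fixed point indices.

\emph{Step 3: No $i$ is resonant.} Apply Lemma \ref{lem:gap}(b) to times in $I_M$ and $I_{M+1}$. It shows that for every large $M$, exactly one of the numbers $\theta+i\rho$ lies in $(M,M+1)$. Hence $\rho=1$ and $\theta=(1-\kappa)/m$. As $\kappa$ and $m$ are even, $x$ has even order.

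\emph{Step 4: Some $i$ is resonant.} The integers among the numbers $\theta+i\rho$ form a progression with difference
\[
D:=N\rho=m(N\theta)+N\kappa .
\]
This is a positive even integer, so there is a residue class modulo $D$ which misses the progression. Take large $M$ in this class. Exactly $N$ of the periods lie between $I_M$ and $I_{M+D}$, and exactly one of them is resonant. Lemma \ref{lem:gap}(b) gives $D=(N-1)+(1-r)$. So $r=N-D$ is odd, whence $r\geq1$ and $N\geq3$.

It remains to show $r\leq1$. Fix a resonant $i\geq1$. Let $J_-$ and $J_+$ be the intervals between the period of $x_i$ and those of $x_{i-1}$ and $x_{i+1}$. The intervals $I_M$ recur at distance $NmT$. So for a large prime $\ell\equiv1\pmod m$ there are $\tau_\pm\in J_\pm$ such that each of $\ell\tau_\pm$ lies in some $I_M$. The Smith inequality \cite[Chapter III]{Bre} and Proposition \ref{prop:sublevel}(c) give
\[
\dim H_*\bigl(X^{R/\ell}_{\tau_\pm};\Q\bigr)\leq\dim H_*\bigl(X^{R/\ell}_{\tau_\pm};\Z_\ell\bigr)\leq\dim H_*\bigl(X^R_{\ell\tau_\pm};\Z_\ell\bigr)=2 .
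\]
The sets $X^{R/\ell}_{\tau_\pm}$ are nonempty and have Euler characteristic zero, so they have the rational homology of spheres. Lemma \ref{lem:gap}(b) now yields $1-r\geq0$. Thus $r=1$, and $x$ is removable.
\end{proof}

\section{Spectral Invariants and Local Models}\label{sec:tools}

We use two consequences of Seiberg--Witten theory. Neither requires nondegeneracy or tightness.

\begin{theorem}[Orbits in a Prescribed Class]\label{thm:class}
Let $\alpha$ be a contact form on a rational homology sphere $Y$, and let $\Gamma\in H_1(Y;\Z)$. There is $L_0>0$ such that for every $F\in C^\infty(Y)$, the form $e^F\alpha$ has a finite collection of periodic orbits with total class $\Gamma$ and total period at most $L_0e^{\max F}$.
\end{theorem}

Indeed, the embedded contact homology in the class $\Gamma$ is nonzero by \cite{Tau,KM}, since every spin$^c$ structure on $Y$ is torsion. The spectral invariant of a nonzero element is monotone and homogeneous in the contact form, and it is the total period of an orbit set in the class $\Gamma$ \cite{Hut11,CGH}. For degenerate forms the last property follows by approximation and the Arzel\`a--Ascoli theorem.

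\begin{theorem}[Weyl Law \cite{CGHR,Hut22}]\label{thm:weyl}
For a closed connected contact three-manifold $(Y,\alpha)$ there are numbers $c_k(\alpha)$, $k\geq1$, invariant under diffeomorphisms, such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $c_k(\alpha)$ is a finite sum of periods of periodic orbits of $\alpha$,
\item $e^{\min F}c_k(\alpha)\leq c_k(e^F\alpha)\leq e^{\max F}c_k(\alpha)$,
\item $c_k(\alpha)^2/k\to2\vol(\alpha)$, where $\vol(\alpha):=\int_Y\alpha\wedge d\alpha$.
\end{enumerate}
\end{theorem}

See \cite{Hut26} for a survey. The set of finite sums of periods of a contact form has measure zero \cite{Iri}.

\begin{remark}[Gray Stability]\label{rem:gray}
Let $(\alpha_u)_{u\in[0,1]}$ be a path of contact forms with Reeb fields $R_u$, and suppose $|\dot\alpha_u(R_u)|\leq\Lambda$. The Gray isotopy pulls $\alpha_1$ back to $e^F\alpha_0$ with $|F|\leq\Lambda$, because $F$ is an integral of $\dot\alpha_u(R_u)$ along the isotopy \cite[Section 2.2]{Gei}. We then say that $\alpha_0$ and $\alpha_1$ are \bld{$\Lambda$-close}. In particular, $c_k$ is continuous along paths of contact forms.
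\end{remark}

On a disc with coordinate $z\in\C$ we write $s:=\pi|z|^2$ and $\omega:=\arg(z)/2\pi\in\R/\Z$.

\begin{lemma}[Normal Form]\label{lem:normal}
Let $x$ be a simple orbit of period $T$. Let $Q(t,z)$ be a $1$-periodic quadratic Hamiltonian whose time-one map is symplectically conjugate to $df(0)$. There are coordinates $(t,z)\in\R/\Z\times\C$ near $x=\{z=0\}$ in which
\begin{equation}\label{eq:normal}
\alpha=(T-h)\,dt+s\,d\omega,\qquad h=Q+O(|z|^3).
\end{equation}
\end{lemma}

\begin{proof}
Choose a periodic symplectic frame of $\xi$ along $x$ in which $Q$ generates the linearised flow. Extend it to tubular coordinates whose discs $\{t=\mathrm{const}\}$ are tangent to $\xi$ along $x$. By the Darboux theorem with a parameter, we can make $d\alpha$ standard on these discs. Then $\alpha=(T-h)\,dt+s\,d\omega+dB$ with $h,B=O(|z|^2)$. If $\psi$ is the Reeb flow, the map $P\mapsto\psi^{-B(P)}(P)$ is a diffeomorphism near $x$ and pulls $\alpha$ back to $\alpha-dB$.
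\end{proof}

A form $(T-h)\,dt+s\,d\omega$ is a positive contact form where $T-h+s\partial_sh>0$. Its Reeb field is
\begin{equation}\label{eq:reeb}
\frac{\partial_t+\partial_sh\,\partial_\omega-\partial_\omega h\,\partial_s}{T-h+s\partial_sh}.
\end{equation}
The denominator is affine in $h$. Consider two contact forms on a closed manifold which differ only through the functions $h_0,h_1$ in such a chart. If both denominators are at least $\delta_0>0$, linear interpolation shows that the forms are $\bigl(\sup|h_1-h_0|/\delta_0\bigr)$-close.

\begin{definition}[Resonant Coordinates]
Let $\theta=j/N$ in lowest terms, and choose integers $a,b$ with $aN+bj=1$. The \bld{resonant coordinates} on the $(t,\omega)$-torus are
\[
p:=at+b\omega,\qquad q:=N\omega-jt .
\]
The \bld{fibre class} $\Phi$ is the class of the circles $\{q=\mathrm{const}\}$.
\end{definition}

We have $t=Np-bq$ and $d\omega-\theta\,dt=dq/N$. Hence for $h=\theta s+h'$,
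\begin{equation}\label{eq:resonant}
(T-h)\,dt+s\,d\omega=N(T-h')\,dp+\nu\,dq,\qquad \nu:=\frac sN-b(T-h').
\end{equation}
If $x$ is odd, the parity of a loop near $x$ is that of its $t$-degree.

\section{Removing an Orbit of Even Order}\label{sec:even}

In this section $x$ is an odd simple orbit of even order $N$ on a rational homology sphere $Y$. If $N\geq4$, then $df(0)$ is conjugate to a rotation. If $N=2$, then $df(0)$ is minus the time-one map of a quadratic form which is not definite. In both cases we can take
\[
Q=\theta s+s\,\sigma(q)
\]
in Lemma \ref{lem:normal}, where $\sigma\colon\R/\Z\to\R$ is smooth and has a zero. For $N\geq4$ we have $\sigma=0$.

Cut off $h-Q$ at the scale $|z|\sim\eps$. This gives functions $h_\eps$ which equal $Q$ near $x$, equal $h$ for $|z|\geq\eps$, and converge to $h$ in $C^2$. Let $\alpha_\eps$ be the resulting contact forms. In the coordinates $(t,s,\omega)$ they extend smoothly to $s=0$. We attach a collar and obtain the compact manifold
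\[
Y_1:=(Y\setminus x)\cup\{-\delta\leq s\leq0\}.
\]
We extend $\alpha_\eps$ over the collar by $h_\eps:=\theta s+\beta(s)\sigma(q)$. Here $\beta(s)=s$ near $0$, $\beta=0$ near $-\delta$, and $|\beta'|\leq1$. For small $\delta$ this is a contact form.

\begin{lemma}[Orbits in the Collar]\label{lem:collar}
The collar is invariant under the Reeb flow. Every periodic orbit in it has $q$-degree zero and is even.
\end{lemma}

\begin{proof}
By \eqref{eq:reeb}, $ds/dt=-N\beta\sigma'$ and $dq/dt=N\beta'\sigma$. So both boundary tori are invariant, and so is $\{q=q_0\}$ for a zero $q_0$ of $\sigma$. A periodic orbit therefore has $q$-degree zero. Its $t$-degree is then a multiple of $N$.
\end{proof}

The gluing below needs the fibre class to be rationally nonzero. If it is zero, the next lemma provides an orbit along which we can change the manifold.

\begin{lemma}[Linking]\label{lem:linking}
If $\Phi$ vanishes in $H_1(Y\setminus x;\Q)$, then $\alpha$ has a simple periodic orbit $x'\neq x$ with $\lk(x',x)\neq0$.
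\end{lemma}

\begin{proof}
Represent the rational linking number with $x$ by a closed form $\eta$ on $Y\setminus x$. It has period one on the meridian and period zero on $\Phi$. So we may take $\eta=d\omega-\theta\,dt$ near $x$, and extend it to $Y_1$ by this formula. The functions $\partial_sh_\eps$ are bounded uniformly in $\eps$ and $\delta$. Hence there is $u_2>0$ with $u_2|\eta(R_\eps)|\leq\frac12$, where $R_\eps$ is the Reeb field of $\alpha_\eps$. Take $\delta<u_1:=u_2/2$.

For $u\in[u_1,u_2]$, the form $\alpha_\eps+u\eta$ is a contact form on $Y_1$ with the same unparametrised orbits as $\alpha_\eps$. The period of an orbit $\gamma$ changes by $u\int_\gamma\eta$. Near $\partial Y_1$ the form equals
\[
(T-\theta s')\,dt+s'd\omega,\qquad s':=s+u .
\]
We extend it by the same formula over the solid torus $0\leq s'\leq u-\delta$, where all periods are multiples of $T$. This gives contact forms $\alpha_{u,\eps}$ on a closed manifold, depending smoothly on $u$.

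On $\partial Y_1$, which is oriented by $dt\wedge d\omega$, we have $\alpha_\eps\wedge\eta=T\,dt\wedge d\omega$. By Stokes' theorem $\int_{Y_1}\eta\wedge d\alpha_\eps=T$. The solid torus has volume $T(u-\delta)$. Therefore
\[
\vol(\alpha_{u_2,\eps})-\vol(\alpha_{u_1,\eps})=2T(u_2-u_1).
\]
The volumes are bounded, so there is $\Lambda>0$ such that their ratio exceeds $e^{4\Lambda}$ for all small $\eps$. Choose $\eps_0$ so small that $\alpha_{u,\eps}$ and $\alpha_{u,\eps_0}$ are $\Lambda$-close for all $u$ and all $\eps\leq\eps_0$. By Theorem \ref{thm:weyl}(c), there is $k$ with $c_k(\alpha_{u_2,\eps_0})>e^{2\Lambda}c_k(\alpha_{u_1,\eps_0})$. It follows that for every $\eps\leq\eps_0$, the continuous function $u\mapsto c_k(\alpha_{u,\eps})$ is nonconstant. It is also bounded by a constant $L$ which does not depend on $\eps$.

Suppose that $\int_\gamma\eta=0$ for every orbit $\gamma$ of $\alpha_\eps$ in $Y_1$ of period at most $2L$. Then the periods of $\alpha_{u,\eps}$ up to $L$ do not depend on $u$. So the above function takes values in a null set, which is impossible. Hence there is an orbit $\gamma_\eps$ of period at most $2L$ with $\int_{\gamma_\eps}\eta\neq0$. By Lemma \ref{lem:collar} it lies in $Y\setminus x$.

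Along a sequence $\eps\to0$, the orbits $\gamma_\eps$ converge to a periodic orbit $\gamma$ of $\alpha$. Suppose that $\gamma$ is an iterate of $x$. As $h_\eps\to h$ in $C^2$, the normalised $z$-components of $\gamma_\eps$ then subconverge to a nonzero periodic solution of the linear flow of $Q$. Such a solution has $q$-degree zero, as in Lemma \ref{lem:collar}. So $\gamma_\eps$ has $q$-degree zero for small $\eps$, contradicting $\eta=dq/N$. Thus $\gamma$ covers a simple orbit $x'\neq x$, and $\lk(x',x)\neq0$.
\end{proof}

\begin{proposition}\label{prop:even}
Theorem \ref{thm:surgery} holds for orbits of even order.
\end{proposition}

\begin{proof}
Suppose that $x$ is the only odd simple orbit.

\emph{Step 1: Making the fibre class nonzero.} We construct a manifold $Y_2$ with boundary $\partial Y_1$ such that $H_1(Y_2;\Q)$ is one-dimensional and spanned by $\Phi$. If $\Phi\neq0$ in $H_1(Y\setminus x;\Q)\cong\Q$, take $Y_2:=Y_1$.

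Otherwise let $x'$ be the orbit from Lemma \ref{lem:linking}. It is even. Apply Lemma \ref{lem:normal} to $x'$ and cut off the higher-order terms at the scale $\eps$ there as well. Near $x'$ the Hamiltonian now has the form $s\,\sigma_1(t,\omega)$. Replace $x'$ by the invariant torus $\{s=0\}$ and continue the Hamiltonian as $\beta(s)\sigma_1(t,\omega)$ on a thin collar.

At the end of this collar the contact form is invariant under the torus. Such a form is a contact form exactly when its pair of coefficients turns monotonically around the origin of $\R^2$. We continue this plane curve until the form vanishes on a chosen longitude of $x'$, and close it up by a solid torus with that longitude as meridian \cite[Section 4.1]{Gei}. Let $Y_2$ be the result. The added part does not depend on $\eps$. Since $w$ vanishes on the torus around $x'$, it extends to $Y_2$, and every loop in the added part is even.

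The linking numbers with $x$ and $x'$ identify $H_1(Y\setminus(x\cup x');\Q)$ with $\Q^2$. Here $\Phi=(0,N\lk(x,x'))$, while the new meridian has first component $\lk(x',x)\neq0$. So $\Phi$ spans $H_1(Y_2;\Q)\cong\Q$.

\emph{Step 2: Doubling.} By \eqref{eq:resonant}, the form near $\partial Y_2$ is $NT\,dp+\nu\,dq$, with $\nu$ decreasing towards the boundary. For an integer $n\ll0$, prolong the collar by this formula down to $\nu=nNT/2$. The involution
\[
\iota(p,q,\nu):=(p+nq,-q,nNT-\nu)
\]
preserves the form. Gluing two copies of $Y_2$ by $\iota$ gives a closed manifold $Y'$ with contact forms $\alpha'_\eps$. The orbits in the prolonged collar are multiples of $\Phi$, so they are even.

The kernel of $H_1(\partial Y_2;\Q)\to H_1(Y_2;\Q)$ is a line not containing $\Phi=(1,0)$. So it is spanned by a vector $(v,1)$ in the coordinates $(p,q)$. The involution preserves this line only if $n=-2v$. We avoid this value. The Mayer--Vietoris sequence then shows that $Y'$ is a rational homology sphere.

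Since $N$ is even, $b$ is odd. So on the gluing torus $w$ is the $q$-degree modulo two, which $\iota$ preserves. Hence the two copies of $w$ define a surjection $w'\colon H_1(Y';\Z)\to\Z_2$.

\emph{Step 3: The contradiction.} For small $\eps$, all $\alpha'_\eps$ are $1$-close to one of them. Apply Theorem \ref{thm:class} to an odd class of $Y'$. It gives $L$ such that every $\alpha'_\eps$ has an odd orbit $\gamma_\eps$ of period at most $L$. All parts that we added are invariant and contain only even orbits. So $\gamma_\eps$ is an odd orbit in $Y\setminus x$ of the form obtained from $\alpha$ by the cut-offs.

Along a sequence $\eps\to0$ these orbits converge to an odd orbit of $\alpha$, that is, to $x^k$ with $k$ odd. This iterate is nondegenerate because $N$ is even. The return maps converge in $C^1$, so $x^k$ is the only periodic orbit close to $x^k$ for all small $\eps$. This contradicts $\gamma_\eps\subseteq Y\setminus x$.
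\end{proof}

\section{Removing a Degenerate Saddle}\label{sec:saddle}

The model for an orbit of type (ii) is $h=\theta s+\operatorname{Re}(z^Ne^{-2\pi ijt})$. The fibres $\{q=\mathrm{const}\}$ form a Seifert fibration in which $x$ has multiplicity $N$. The second term of $h$ is a linear function of the coordinate $z^Ne^{-2\pi ijt}$ on the base. So the orbit should disappear once the singular fibre is replaced by regular ones. We now carry this out for a general germ, which may be flat.

\begin{proposition}\label{prop:saddle}
Theorem \ref{thm:surgery} holds for removable orbits of odd order.
\end{proposition}

\begin{proof}
Suppose that $x$ is the only odd simple orbit, that its order $N\geq3$ is odd, and that $\ind(f^N,0)=1-N$.

\emph{Step 1: The Dehn filling.} Apply Lemma \ref{lem:normal} with $Q=\theta s$. The integer $b$ in the resonant coordinates is determined only modulo $N$, so we can choose it even and negative. Put $y:=\nu+bT$. By \eqref{eq:resonant}, $y=s/N+O(s^{3/2})$, and $(p,q,y)$ are coordinates on a punctured neighbourhood $\{0<y\leq\delta\}$ of $x$. In these coordinates
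\begin{equation}\label{eq:K}
\alpha=(NT-K)\,dp+\nu\,dq,\qquad |\partial_y^i\partial_q^k\partial_p^lK|\leq C_{ikl}\,y^{3/2-i}.
\end{equation}
Regard $(q,\nu)$ as the angle and area coordinates on a disc $\Delta$ of area $|b|T+\delta$. The set $\{y\leq0\}$ is a concentric disc. Define
\[
Y':=(Y\setminus x)\cup(\R/\Z\times\Delta).
\]
The new meridian has $t$-degree $-b$, so $w$ extends to a surjection $w'\colon H_1(Y';\Z)\to\Z_2$. Infinitely many slopes are available, and only one filling of $Y\setminus x$ fails to be a rational homology sphere. We fix $b$ so as to avoid it.

Let $\mathscr{K}$ be the set of smooth functions $\tilde K$ on $\R/\Z\times\Delta$ which equal $K$ near the boundary and satisfy $|\tilde K|+|\nu\partial_\nu\tilde K|\leq NT/2$. We take $\delta$ so small that $K$ satisfies this bound with $NT/4$. Each $\tilde K\in\mathscr{K}$ defines a contact form on $Y'$, and any two of these forms are $2$-close. By Theorem \ref{thm:class}, there is $L$ such that each of them has an odd orbit of period at most $L$. We construct one that does not.

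\emph{Step 2: The generating function.} Take $p$ as time, and let $g$ be the time-one map of $K$ on the annulus with coordinates $(q,y)$. After the substitution $y=\eps\bar y$, the Hamiltonian becomes $K/\eps$. By \eqref{eq:K}, this is $O(\eps^{1/2})$ in every $C^k$-norm on $\frac14\leq\bar y\leq8$. Hence for small $y$, the map $g(q,y)=(q',y')$ has a generating function $S(q,y')$, with
\[
q'-q=\partial_{y'}S,\qquad y-y'=\partial_qS .
\]
For the time-one map of any Hamiltonian we normalise this function by the Hamilton--Jacobi equation, here $\partial_pS_p=K(p,q+\partial_{y'}S_p,y')$ with $S_0=0$. Then $S$ satisfies the estimates in \eqref{eq:K}. A critical point of $S$ would give a periodic orbit in the odd class $\Phi$ which is disjoint from $x$. So $S$ has no critical points.

We claim that $\nabla S$, as a vector field in $\Delta$, has winding number zero along the circles $\{y=\mathrm{const}\}$. It has the same winding number as the displacement field $(q'-q,y'-y)$. Perturb $h$ in a much smaller neighbourhood of $x$, so that the rotation number of $x$ changes slightly and the periodic orbits near $x^N$ become nondegenerate. Let $I$ be the sum of the fixed point indices of those which are disjoint from $x$. Each of them meets the disc $\{t=0\}$ in $N$ points and the annulus $\{p=0\}$ in one point. Thus $1+NI=\ind(f^N,0)=1-N$, and so $I=-1$. Close to $y=0$, the perturbed displacement field has a nonzero $q$-component and hence winding number one. By the Poincar\'e--Hopf theorem, the winding number in question is $1+I=0$.

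\emph{Step 3: Making the Hamiltonian autonomous.} In this step all functions and norms are rescaled by $y=\eps\bar y$. Let $S^{\mathrm{aut}}$ be the generating function of the time-one map of the autonomous Hamiltonian $S$. The trajectory associated with a point $(q,y')$ stays within distance $O(|dS(q,y')|)$ of that point, and the second derivatives of $S$ are $O(\eps^{1/2})$. The equations of motion and the Hamilton--Jacobi equation therefore give the pointwise estimates
\[
|dS^{\mathrm{aut}}-dS|=O(\eps^{1/2})\,|dS|,\qquad |S^{\mathrm{aut}}-S|=O(|dS|^2).
\]
Let $\chi(\bar y)$ be a cut-off function equal to one for $\bar y\leq3$ and zero for $\bar y\geq4$. Then $S':=S+\chi\cdot(S^{\mathrm{aut}}-S)$ satisfies $|dS'-dS|=O(\eps^{1/2})|dS|$. For small $\eps$ it has no critical points. So it generates a map $g'$ which has no fixed points and is $O(\eps^{1/2})$-close to the identity in $C^1$.

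Let $g''_p$ be the flow of $\chi S+(1-\chi)K$, and let $S''$ be the generating function of $g''_1$. The difference $S'-S''$ is supported in $2.5\leq\bar y\leq4.5$. Linear interpolation from $S''$ to $S'$ generates a Hamiltonian isotopy $(g_u)$ from $g''_1$ to $g'$. Choose a function $u(p)$ equal to zero near $p=0$ and one near $p=1$. The isotopy
\[
p\longmapsto g''_p\circ(g''_1)^{-1}\circ g_{u(p)}
\]
ends at $g'$. It is generated by a $1$-periodic Hamiltonian $K'$ which is $O(\eps^{1/2})$ in $C^2$, equals $S$ for $\bar y\leq2$, and equals $K$ for $\bar y\geq5$.

\emph{Step 4: The contradiction.} We return to the unscaled coordinates. By Step 2 and Lemma \ref{lem:planar}, there is a function $K_*$ on the disc $\{y\leq2\eps\}$ which has no critical points, equals $S$ for $y\geq\eps/2$, and is $O(\eps^{1/2})$ in $C^1$. Define $\tilde K$ to be $K_*$ for $y\leq2\eps$, to be $K'$ for $2\eps\leq y\leq5\eps$, and to be $K$ for $y\geq5\eps$. For small $\eps$ we have $\tilde K\in\mathscr{K}$.

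Let $\gamma$ be an odd orbit of the corresponding form with period at most $L$. It must meet $\{y\leq5\eps\}$, since otherwise it would be an odd orbit of $\alpha$ disjoint from $x$. By \eqref{eq:reeb}, $p$ increases by at most $2L/(NT)$ along $\gamma$ inside the solid torus. On $\eps/2\leq y\leq7\eps$ we have $dy/dp=O(\eps^{3/2})$. So for small $\eps$, the orbit is contained either in $\{y\leq2\eps\}$ or in $\{\eps\leq y\leq6\eps\}$.

The first case is impossible, because a vector field without zeros on a disc has no periodic orbits. In the second case $g'$ has a periodic point of period at most $2L/(NT)$. In the rescaled coordinates, the successive displacements of this point are small and agree up to a relative error $O(\eps^{1/2})$. They can add up to zero only if they all vanish. This is impossible because $g'$ has no fixed points.
\end{proof}

Propositions \ref{prop:even} and \ref{prop:saddle} together prove Theorem \ref{thm:surgery}.

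\section{Existence of Two Noncontractible Periodic Reeb Orbits}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The quotient $\Sigma/\Z_m$ is a rational homology sphere. It has an odd simple orbit $x$ by \cite[Theorem 1.1]{ALM}. If $x$ were the only one, it would be removable by Theorem \ref{thm:type}, contradicting Theorem \ref{thm:surgery}.

If $m$ is a power of two, every odd class generates $\Z_m$. The preimage in $\Sigma$ of an odd simple orbit is then connected, so it is a $\varphi$-invariant simple orbit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:applications}]
A contact form for the standard structure on $\mathbb{S}^3/\Z_m$ lifts to $F\lambda|_{\mathbb{S}^3}$ with $F>0$ invariant. It therefore comes from the star-shaped hypersurface $\{\sqrt{F(z)}\,z: z\in\mathbb{S}^3\}$, and Theorem \ref{thm:main} applies.

A fibrewise star-shaped hypersurface in $T^*\mathbb{S}^2$ is contactomorphic to $\mathbb{S}^3/\{\pm1\}$. The regularised components in (a) are of this kind by \cite{AFKP}, and so is the unit cotangent bundle of a Finsler metric. The tangent lift of a closed immersed curve in $\mathbb{S}^2$ is noncontractible exactly when the curve is regularly homotopic to an embedded circle. This proves (a) and (b).

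For the round metric, the antipodal map of $\mathbb{S}^2$ lifts to the half-period map of the geodesic flow. So the unit cotangent bundle of $\R\mathrm{P}^2$ is $\mathbb{S}^3/\langle i\rangle$. Its projection to $\R\mathrm{P}^2$ induces the surjection $\Z_4\to\Z_2$ on fundamental groups, and (c) follows.
\end{proof}

\begin{remark}[Scope of the Method]\label{rem:scope}
The evenness of $m$ gives $D\geq2$ in Step 4 of the proof of Theorem \ref{thm:type}, and this creates the index gaps. For odd $m$ one can have $D=1$, a case that we do not treat. The restriction to dimension three enters through Theorems \ref{thm:class} and \ref{thm:weyl} and through the surgeries.
\end{remark}

\appendix
\section{Functions on the Disc Without Critical Points}

The following lemma is a version, with control of the gradient, of the classical fact that an isolated critical point of index zero in the plane can be removed.

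\begin{lemma}\label{lem:planar}
Let $\Delta_0\subset\Delta_1\subset\Delta_2$ be closed concentric discs of increasing radii. Let $S$ be a smooth function without critical points on $\Delta_2\setminus\Delta_0$ which tends to zero at $\partial\Delta_0$. Assume that $\nabla S$ has winding number zero along $\partial\Delta_2$, and that $|S|+|dS|\leq A$. Then there is a smooth function $K_*$ on $\Delta_2$ without critical points which equals $S$ outside $\Delta_1$ and satisfies $|K_*|+|dK_*|\leq4A$.
\end{lemma}

\begin{proof}
Collapse $\Delta_0$ to a point $o$. Choose a circle inside $\Delta_1$ which surrounds $o$ and is transverse to $S^{-1}(0)$. Inside this circle, no component of the zero set is closed or has both ends at $o$. Indeed, such a component would bound a region in which $S$ has a nonzero extremum. So the zero set there consists of finitely many arcs. An even number $2n$ of them end at $o$, since $S$ changes sign across each one. We call these the branches.

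If $n=0$, then $o$ is a strict local extremum, and the winding number is one. If $n\geq1$, cut each branch by a short gradient segment running from $S=-\eta$ to $S=\eta$. For small $\eta$, the level curve leaving the end of a segment towards $o$ stays close to the branches, remains in one sector, and cannot reach $o$. So it ends on the next segment. The segments and these level arcs bound a polygon around $o$ with $4n$ sides. The gradient points outwards on $n$ sides, points inwards on $n$ sides, and is tangent to the others. Its winding number is thus $1-n$. We conclude that $n=1$ and that the polygon is a rectangle.

Fix an outer and an inner point on each of the two branches. Near the branches choose a function $\chi$ with values in $[0,1]$ which vanishes near the outer points and equals one from the inner points to $o$. We take it constant along the gradient lines in between. Then choose $\eta$ so small that $2\eta|d\chi|\leq A/2$ and $\eta\leq A/2$. Let $B$ be the rectangle of height $\pm\eta$ through the outer points, and $B_0\subset B$ the rectangle of height $\pm\eta/2$ through the inner points.

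Now reinsert $\Delta_0$, so that $B$ and $B_0$ become smooth discs with four corners. Near $\partial B_0$, the function $S$ is the second component of a diffeomorphism onto a neighbourhood of the boundary of $[0,1]\times[-\eta/2,\eta/2]$. By the smooth Schoenflies theorem, its germ extends to a diffeomorphism of $B_0$ onto this rectangle. Let $\tilde S$ be the second component of the extension on $B_0$, and $\tilde S:=S$ elsewhere. This function has no critical points.

For small $c>0$, choose a diffeomorphism $\zeta$ of $[-\eta,\eta]$ with $0<\zeta'\leq3$ which is the identity near $\pm\eta$ and satisfies $\zeta(v)=cv$ for $|v|\leq\eta/2$. Put
\[
K_*:=\tilde S+\chi\cdot\bigl(\zeta(\tilde S)-\tilde S\bigr)\quad\text{on }B,\qquad K_*:=S\quad\text{elsewhere}.
\]
Its derivative along $\nabla\tilde S$ is $(1-\chi+\chi\zeta')|\nabla\tilde S|^2>0$, so it has no critical points. On $B\setminus B_0$ we have $|K_*|\leq\eta$ and $|dK_*|\leq3|dS|+2\eta|d\chi|$. On $B_0$ we have $K_*=c\tilde S$, which is as small in $C^1$ as we wish.
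\end{proof}

\begin{thebibliography}{CGHHL23}

\bibitem[ALM22]{ALM} M. Abreu, H. Liu and L. Macarini. Symmetric periodic Reeb orbits on the sphere. arXiv:2211.16470.

\bibitem[AFKP12]{AFKP} P. Albers, U. Frauenfelder, O. van Koert and G. P. Paternain. Contact geometry of the restricted three-body problem. \emph{Comm. Pure Appl. Math.} 65 (2012).

\bibitem[AZ80]{AZ} H. Amann and E. Zehnder. Nontrivial solutions for a class of nonresonance problems and applications to nonlinear differential equations. \emph{Ann. Scuola Norm. Sup. Pisa} 7 (1980).

\bibitem[B\"ah21]{Bah} Y. B\"ahni. First steps in twisted Rabinowitz--Floer homology. arXiv:2105.13934.

\bibitem[BL10]{BL} V. Bangert and Y. Long. The existence of two closed geodesics on every Finsler 2-sphere. \emph{Math. Ann.} 346 (2010).

\bibitem[BHS21]{BHS} D. Bechara Senior, U. L. Hryniewicz and P. A. S. Salom\~ao. On the relation between action and linking. \emph{J. Mod. Dyn.} 17 (2021).

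\bibitem[Bre72]{Bre} G. E. Bredon. \emph{Introduction to Compact Transformation Groups}. Academic Press, 1972.

\bibitem[CGG24]{CGG} E. \c{C}ineli, V. L. Ginzburg and B. Z. G\"urel. Closed orbits of dynamically convex Reeb flows: towards the HZ- and multiplicity conjectures. arXiv:2410.13093.

\bibitem[CZ84]{CZ} C. Conley and E. Zehnder. Morse-type index theory for flows and periodic solutions for Hamiltonian equations. \emph{Comm. Pure Appl. Math.} 37 (1984).

\bibitem[CGHHL23]{CGHHL} D. Cristofaro-Gardiner, U. Hryniewicz, M. Hutchings and H. Liu. Proof of Hofer--Wysocki--Zehnder's two or infinity conjecture. arXiv:2310.07636.

\bibitem[CGH16]{CGH} D. Cristofaro-Gardiner and M. Hutchings. From one Reeb orbit to two. \emph{J. Differential Geom.} 102 (2016).

\bibitem[CGHR15]{CGHR} D. Cristofaro-Gardiner, M. Hutchings and V. G. B. Ramos. The asymptotics of ECH capacities. \emph{Invent. Math.} 199 (2015).

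\bibitem[Fri83]{Fri} D. Fried. Transitive Anosov flows and pseudo-Anosov maps. \emph{Topology} 22 (1983).

\bibitem[Gei08]{Gei} H. Geiges. \emph{An Introduction to Contact Topology}. Cambridge University Press, 2008.

\bibitem[Gin10]{Gin} V. L. Ginzburg. The Conley conjecture. \emph{Ann. of Math.} 172 (2010).

\bibitem[GHHM13]{GHHM} V. L. Ginzburg, D. Hein, U. L. Hryniewicz and L. Macarini. Closed Reeb orbits on the sphere and symplectically degenerate maxima. \emph{Acta Math. Vietnam.} 38 (2013).

\bibitem[Gir84]{Gir} M. Girardi. Multiple orbits for Hamiltonian systems on starshaped surfaces with symmetries. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 1 (1984).

\bibitem[GKPS21]{GKPS} G. Granja, Y. Karshon, M. Pabiniak and S. Sandon. Givental's non-linear Maslov index on lens spaces. \emph{Int. Math. Res. Not.} (2021).

\bibitem[Hut11]{Hut11} M. Hutchings. Quantitative embedded contact homology. \emph{J. Differential Geom.} 88 (2011).

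\bibitem[Hut22]{Hut22} M. Hutchings. Elementary spectral invariants and quantitative closing lemmas for contact three-manifolds. arXiv:2208.01767.

\bibitem[Hut26]{Hut26} M. Hutchings. Elementary spectral invariants and three-dimensional Reeb dynamics. arXiv:2605.12958.

\bibitem[Iri15]{Iri} K. Irie. Dense existence of periodic Reeb orbits and ECH spectral invariants. \emph{J. Mod. Dyn.} 9 (2015).

\bibitem[KM07]{KM} P. Kronheimer and T. Mrowka. \emph{Monopoles and Three-Manifolds}. Cambridge University Press, 2007.

\bibitem[LZ22]{LZ} H. Liu and L. Zhang. Multiplicity of closed Reeb orbits on dynamically convex $\R P^{2n-1}$ for $n\geq2$. \emph{Discrete Contin. Dyn. Syst.} 42 (2022).

\bibitem[Sim74]{Sim} C. P. Simon. A bound for the fixed-point index of an area-preserving map with applications to mechanics. \emph{Invent. Math.} 26 (1974).

\bibitem[Tai16]{Tai} I. A. Taimanov. The spaces of non-contractible closed curves in compact space forms. \emph{Sb. Math.} 207 (2016).

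\bibitem[Tau10]{Tau} C. H. Taubes. Embedded contact homology and Seiberg--Witten Floer cohomology I. \emph{Geom. Topol.} 14 (2010).

\bibitem[Vit89]{Vit} C. Viterbo. Equivariant Morse theory for starshaped Hamiltonian systems. \emph{Trans. Amer. Math. Soc.} 311 (1989).

\end{thebibliography}

\end{document}
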